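\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\def\d{\partial}
\def\half{\tfrac{1}{2}}
\def\K{{\cal K}}
\def\curl{{\rm curl}\,}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}

\title{\textbf{Dreibein for a generic three-dimensional Yang-Mills potential: local existence, uniqueness and global obstruction}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We determine when a generic SO(3) gauge potential in three dimensions is the spin connection of a dreibein. Earlier arguments were local, and required an analytic potential with invertible magnetic field. We prove that a generic smooth potential has a smooth dreibein near every point, including points where the magnetic field is singular, and that on every bounded domain a dreibein is fixed by its tangential boundary values. In a periodic box, however, a generic potential has no dreibein. A generic finite-action potential of Sobolev class $H^1$ has none on any open set. The 't~Hooft-Polyakov configurations are exceptional: their dreibein contains an arbitrary function which no boundary condition removes.
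\end{abstract}

\section{Introduction}

In this paper we study the existence and uniqueness of the dreibein for a given SO(3) Yang-Mills potential $A_i$. We write colour triplets as vectors, and set $D_i=\d_i+A_i\times$ and $B^i=\epsilon^{ijk}(\d_jA_k+\half A_j\times A_k)$. A solution of the torsion-free condition
\beq
(\K u)^i\equiv\epsilon^{ijk}D_ju_k=0 \label{db}
\eeq
will be called a {\it zero mode}. A {\it dreibein} is a continuous zero mode with $\det u^a_i\neq0$ everywhere. For fields which are not differentiable, (\ref{db}) is meant in the sense of distributions.

Haagensen and Johnson \cite{hj} introduced the dreibein as a variable to replace $A_i$. Haagensen, Johnson and Lam \cite{hjl} observed that the scale invariance of (\ref{db}) constrains the first-order variations of $A_i$, and they deformed the equation to remove such constraints. The undeformed equation was analysed by Majumdar and Sharatchandra \cite{maj} and then by Mitra and Sharatchandra \cite{ms}, who concluded that a generic potential has a unique dreibein once a boundary condition is fixed.

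The argument of Ref.\ \cite{ms} uses the Cauchy-Kowalevski theorem, so it is local and applies to analytic potentials only. It also assumes $\det B\neq0$. This cannot be achieved everywhere by a small perturbation, since a change of sign of $\det B$ is stable. We remove these restrictions. Our analysis rests on
\beq
C^k=B^j\times D_jB^k,\qquad Q^{kl}=\half\,(C^k\cdot B^l+C^l\cdot B^k). \label{Q}
\eeq
The symmetric matrix $Q$ is gauge invariant. For a covector $\xi$ put $v_m=(\d_mQ^{kl})\xi_k\xi_l$. We call a point {\it regular} if at that point the equations
\beq
Q\xi=0,\qquad Qv=0,\qquad \xi\cdot v=0 \label{reg}
\eeq
have no real solution $\xi\neq0$. Every point with $\det Q\neq0$ is regular.

A property is {\it generic} if it holds outside a meagre set, that is, a countable union of nowhere dense sets. Smooth potentials carry the topology of uniform convergence of all derivatives on compact sets. Our results are the following.
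\begin{enumerate}
\item
{\it A smooth potential has a smooth dreibein near each regular point. The potentials which are regular at every point of a given compact set are open and dense.} For analytic potentials, $Q\neq0$ at the point is enough. No assumption is made on $\det B$.
\item
{\it For a generic smooth potential on ${\mathbb R}^3$, and every bounded domain $\Omega$ with smooth boundary, two zero modes in $C^\infty(\bar\Omega)$ with the same tangential components on $\d\Omega$ are equal.}
\item
{\it On the torus $T^3$, the potentials which have a dreibein lie in countably many Lipschitz hypersurfaces of $L^2$. A generic smooth potential on $T^3$ has no dreibein, and no non-zero smooth zero mode. A generic smooth potential on ${\mathbb R}^3$ supported in a given closed ball has no dreibein on any neighbourhood of that ball.}
\item
{\it A generic potential in $H^1({\mathbb R}^3)$ has no dreibein on any open set.} All these potentials have finite action, since $H^1\subset L^4$.
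\end{enumerate}
Results 1 and 2 extend the local existence and the uniqueness of Ref.\ \cite{ms} to smooth fields. Results 3 and 4 show that existence does not extend to the global problem or to rough fields.

The related problems of prescribing the curvature of a connection, or the exterior derivative of a flat coframe, are treated in Refs.\ \cite{dt,bc}. Our preliminary analytic step is an involutivity calculation of the standard kind \cite{bryant}. We recall that Bryant has discussed the analytic local problem informally in such terms, and we claim no priority for the count of free functions. Our second consistency condition is analogous to the secondary constraints of three-dimensional massive gravity \cite{csl}. For smooth fields we use H\"ormander's method of positive commutators and duality \cite{hor}, with weights of the type introduced by Melrose at radial points \cite{mel,hv}.

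In Sec.\ \ref{s2} we derive a second-order equation for zero modes. Sec.\ \ref{s3} treats analytic potentials. Result 1 is proved in Secs.\ \ref{s4} and \ref{s5}, and Results 2--4 in Sec.\ \ref{s6}. Sec.\ \ref{s7} deals with monopoles and two other examples, and Sec.\ \ref{s8} contains a discussion.

\section{\label{s2}Consistency conditions and second-order equation}

Let $u_i$ be any field and let $f=\K u$, so that $D_ju_k-D_ku_j=\epsilon_{ijk}f^i$. Define
\beq
\rho=B^k\times u_k,\qquad \sigma=C^k\cdot u_k .
\eeq
Since $[D_i,D_j]=\epsilon_{ijk}B^k\times$, we have
\beq
\rho=D_if^i. \label{id1}
\eeq
Next, $B^j\cdot D_j\rho=C^k\cdot u_k+(B^j\times B^k)\cdot D_ju_k$. Only the antisymmetric part of $D_ju_k$ enters here. Therefore
\beq
\sigma=B^j\cdot D_j\rho-\half\epsilon_{ijk}(B^j\times B^k)\cdot f^i. \label{id2}
\eeq
Thus {\it every zero mode obeys the four algebraic conditions $\rho=0$, $\sigma=0$}. The first three are the consistency condition of Ref.\ \cite{ms}.

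Differentiating the definitions of $\rho$ and $\sigma$ gives
\begin{align}
X_m&\equiv B^l\times D_lu_m+(D_mB^l)\times u_l=D_m\rho+\epsilon_{ilm}B^l\times f^i, \label{X}\\
Y_m&\equiv C^k\cdot D_ku_m+(D_mC^k)\cdot u_k=\d_m\sigma+\epsilon_{ikm}C^k\cdot f^i. \label{Y}
\end{align}
Define $(Pu)_m=C^k\times D_kX_m-B^l\d_lY_m$. The identity
\beq
C\times(B\times w)-B\,(C\cdot w)=-(C\cdot B)\,w \label{bac}
\eeq
shows that the second-order part of $P$ is the same on all nine components:
\beq
P=-Q^{kl}\d_k\d_l+\mbox{(matrix terms of order at most one)}. \label{P}
\eeq
On the other hand, (\ref{id1})--(\ref{Y}) express $Pu$ through $f$ alone. So there is a differential operator $L$ with
\beq
P=L\K,\qquad P^t=\K L^t. \label{factor}
\eeq
Here $t$ denotes the formal transpose, and we used $\K^t=\K$. The coefficients of $L$ and $P$ are polynomials in $A$ and its derivatives. In particular they remain smooth where $\det B=0$.

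\section{\label{s3}On existence of $e^a_i$ for analytic $A^a_i$}

Assume that $Q\neq0$ at the origin. We show that {\it an analytic potential then has an analytic dreibein near the origin, and a smooth potential has a formal power series zero mode with invertible constant term}.

We first solve the algebraic conditions at the origin. The matrix $Q^{kl}$ is the symmetric part of $(B^l\times B^j)\cdot D_jB^k$, so $B$ has rank at least two. The space $\{\rho=0\}$ contains all $u_k=S_{kl}B^l$ with $S$ symmetric. On these $\sigma=Q^{kl}S_{kl}$, which does not vanish identically. Hence $E=\{\rho=\sigma=0\}$ is a hyperplane in $\{\rho=0\}$. If $\det u$ vanished on $E$, then $\sigma$ would be a linear factor of $\det u$ on $\{\rho=0\}$. We exclude this for each rank.

If $B$ has rank three, all solutions of $\rho=0$ have the above form, and $\det u=\det B\det S$ has no linear factor. If $B$ has rank two, choose linear coordinates with $B^3=0$, and let Greek indices take the values $1,2$. Then $\rho=0$ means that $u_\alpha=S_{\alpha\beta}B^\beta$ with $S$ symmetric, while $u_3$ is free. So
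\[
\det u=\det(S_{\alpha\beta})\;(B^1\times B^2)\cdot u_3 .
\]
The only linear factor is the last one. It vanishes on all $u_k=S_{kl}B^l$, whereas $\sigma$ does not. In both cases, therefore, {\it $E$ is five-dimensional and contains invertible matrices}.

Now choose axes such that $Q^{33}=C^3\cdot B^3\neq0$, and put $w^\alpha=B^3\times B^\alpha$. On the plane $x^3=0$, a zero mode must satisfy
\beq
D_1u_2=D_2u_1,\qquad w^\alpha\cdot u_\alpha=0, \label{con}
\eeq
the second equation being $B^3\cdot\rho=0$. Conversely, take analytic data $u_1,u_2$ obeying (\ref{con}). Impose
\beq
C^3\times\rho-B^3\sigma=0. \label{u3}
\eeq
By (\ref{bac}), the coefficient of $u_3$ here is $-Q^{33}$. So (\ref{u3}) gives $u_3$ algebraically in terms of $u_1,u_2$. The equations $D_3u_\alpha=D_\alpha u_3$ then form a first-order Cauchy-Kowalevski system, and have a unique analytic solution.

This solution has $f^1=f^2=0$, and we must check that $f^3=0$. The scalar product of (\ref{u3}) with $C^3$ gives $\sigma=0$, and then $\rho=\tau C^3$ for a scalar $\tau$. Equations (\ref{id1}) and (\ref{id2}) become
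\beq
D_3f^3=\tau C^3,\qquad B^j\cdot D_j(\tau C^3)=(B^1\times B^2)\cdot f^3 .
\eeq
The coefficient of $\d_3\tau$ is $Q^{33}$, so this is a homogeneous Cauchy-Kowalevski system for $(f^3,\tau)$. Its data vanish by (\ref{con}), since $Q^{33}\tau=w^\alpha\cdot u_\alpha$. Hence $f^3=0$.

It remains to solve (\ref{con}). As $Q^{33}=w^\alpha\cdot D_\alpha B^3$, we may suppose $w^1\neq0$. The second equation in (\ref{con}) fixes the component of $u_1$ along $w^1$ and leaves the other two free. The first is then a Cauchy-Kowalevski system in $x^1$ for $u_2$, with free data on $x^1=0$. So the general solution depends on two functions of two variables and three functions of one variable. These can be chosen to match $u_1,u_2$ of any element of $E$ at the origin, and (\ref{u3}) then matches $u_3$. An invertible element of $E$ gives a dreibein. Every step holds equally for formal power series, which completes the proof.

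In the notation of Ref.\ \cite{ms}, $\beta_{123}-\beta_{213}=-Q^{33}/\det B$. The case considered there is thus included. The conditions (\ref{con}) show that the initial data cannot be chosen freely.

\section{\label{s4}On existence of $e^a_i$ for smooth $A^a_i$}

Let $A$ be smooth and let the origin be regular. Then $Q(0)\neq0$, because the odd function $\xi\cdot v$ has a zero on the unit sphere. We shall correct the formal solution of Sec.\ \ref{s3} to a true one by solving an equation for $P^t$. The difficulty is that $P$ may change between elliptic and hyperbolic type at the origin.

{\it A weight function.} The rescaled Hamiltonian vector field of $Q^{kl}\xi_k\xi_l$ is
\beq
H=|\xi|^{-1}\big(2\,Q\xi\cdot\d_x-v\cdot\d_\xi\big).
\eeq
It preserves homogeneity in $\xi$. Put $r=H\ln|\xi|=-\xi\cdot v/|\xi|^3$. Consider the function of degree zero
\beq
h=\Lambda_1\frac{x\cdot Q\xi}{|\xi|}-\Lambda_2\frac{Q\xi\cdot Qv}{|\xi|^3}-\varepsilon r .
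\eeq
We choose the positive constants so that each point of the sphere $\{x=0,\,|\xi|=1\}$ satisfies one of the open conditions
\beq
\mbox{(a)}\quad Hh>|r|,\qquad\qquad \mbox{(b)}\quad rh<0\ \mbox{ and }\ Hh>-|r| .
\eeq
Let $N$ be the part of the sphere where $Q\xi=0$. On $N$,
\[
h=-\varepsilon r,\qquad Hh=\Lambda_2|Qv|^2-\varepsilon Hr .
\]
By regularity, $r\neq0$ on the compact set $Z=N\cap\{Qv=0\}$. Fix $\varepsilon$ so that $\varepsilon|Hr|<|r|$ on $Z$. Then (b) holds on a neighbourhood of $Z$ in $N$, for all $\Lambda_2\geq0$. On the compact remainder of $N$ we have $Qv\neq0$, and we fix $\Lambda_2$ so large that (a) holds there. With $\Lambda_1=0$, one of the conditions now holds on a neighbourhood of $N$ in the sphere. At $x=0$ the $\Lambda_1$ term leaves $h$ unchanged and adds $2\Lambda_1|Q\xi|^2$ to $Hh$. So it preserves both conditions, and for large $\Lambda_1$ it gives (a) on the rest of the sphere.

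Near a point of type (b), $-r\tanh\mu h$ tends uniformly to $|r|$ as $\mu\to\infty$. By compactness there are $c>0$, $\mu_0$ and a ball $V'$ about the origin such that
\beq
Hh-r\tanh\mu h\geq c\qquad (x\in V',\ \xi\neq0,\ \mu\geq\mu_0). \label{esc}
\eeq

{\it An estimate.} Let $V$ be a smaller closed ball about the origin, and let $\|\cdot\|_s$ be the Sobolev norm. We claim that there is $s_0$ with the following property. If $s\leq s_0$ and $y$ is a distribution supported in $V$ with $Py\in H^{s-1}$, then $y\in H^s$ and
\beq
\|y\|_s\leq c_s\big(\|Py\|_{s-1}+\|y\|_{s-1/2}\big). \label{est}
\eeq
We may assume $y\in H^{s-1/2}$. Indeed $y$ lies in some Sobolev space, and the general case follows by iterating in steps of $1/2$.

We use the standard pseudodifferential calculus (Sec.\ 18.1 of Ref.\ \cite{hor}). Put $\mu=-2s$. For $0<\eta\leq1$ and $|\xi|\geq1$ define
\beq
w=|\xi|^s(1+\eta^2|\xi|^2)^{-1/2},\qquad g=\chi(x)\,|\xi|^{-1}w^2\sinh\mu h ,
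\eeq
where $\chi$ is supported in $V'$ and equals one near $V$. Extend both smoothly to $|\xi|<1$, with $w>0$. These symbols have orders $s$ and $2s-1$, uniformly in $\eta$. Let $W$ be the Fourier multiplier with symbol $w$, and let $G$ be the symmetric part of the operator with symbol $g$.

Write $P=-\d_kQ^{kl}\d_l+P_1$. The first-order symbol $p_1$ of $P_1$ has matrix norm at most $M|\xi|$ on $V'$, for some $M$. Up to terms of order $2s-1$, uniformly in $\eta$, the operator $i(P^*G-GP)$ has the Hermitian symbol $|\xi|Hg+ig(p_1^*-p_1)$. Near $V$ and for $|\xi|\geq1$,
\[
|\xi|Hg=w^2\big[\mu\,(Hh)\cosh\mu h-(\mu+\kappa)\,r\sinh\mu h\big],\qquad
\kappa=1+\frac{2\eta^2|\xi|^2}{1+\eta^2|\xi|^2}\leq3 .
\]
By (\ref{esc}), the Hermitian symbol is therefore at least
\[
w^2\cosh\mu h\;\big(c\mu-3\sup|r|-2M\big).
\]
Fix $s_0$ so that $\mu\geq\mu_0$ and the last bracket is at least $2$ for all $s\leq s_0$. G{\aa}rding's inequality, applied to $Wy$, gives
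\beq
\|Wy\|_0^2\leq\langle i(P^*G-GP)y,y\rangle+c'\|y\|^2_{s-1/2},
\eeq
with $c'$ independent of $\eta$. For $\eta>0$ the operators $P^*G$ and $GP$ have order $2s-1$. So the pairing is defined for $y\in H^{s-1/2}$, and it equals $2\,{\rm Im}\langle Py,Gy\rangle$. As $g/w$ has order $s-1$ uniformly in $\eta$,
\[
|\langle Py,Gy\rangle|\leq c''\|Py\|_{s-1}\big(\|Wy\|_0+\|y\|_{s-1/2}\big).
\]
Absorbing $\|Wy\|_0$ on the left and letting $\eta\to0$ proves the claim.

{\it Solvability.} By (\ref{est}) and Rellich's theorem, the solutions of $Py=0$ supported in $V$ form a finite-dimensional space. This space decreases as $V$ shrinks, so for small $V$ its elements are supported at the origin. Such an element is a polynomial in $\d$ acting on the delta function. By (\ref{P}), $P$ multiplies the top-degree part of the polynomial by $-Q^{kl}(0)\d_k\d_l\neq0$. Hence the space is zero for small $V$, and we fix such a $V$.

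The last term in (\ref{est}) can now be dropped, after increasing $c_s$. Otherwise there would be $y_n$ with $\|y_n\|_s=1$ and $\|Py_n\|_{s-1}\to0$. A subsequence would converge in $H^{s-1/2}$ to a solution of $Py=0$, hence to zero, contradicting (\ref{est}). Thus
\beq
\|y\|_s\leq c_s\|Py\|_{s-1}\qquad(s\leq s_0). \label{est2}
\eeq
A continuous linear map between Fr\'echet spaces is onto if inverse images of bounded sets under its transpose are bounded (Sec.\ 26 of Ref.\ \cite{mv}). The dual of $C^\infty(V)$ consists of the distributions supported in $V$, and each bounded set of these is bounded in $H^{s-1}$ for some $s\leq s_0$. So (\ref{est2}) shows that {\it $P^t$ maps $C^\infty(V)$ onto itself}.

{\it The dreibein.} By Sec.\ \ref{s3} and Borel's lemma, there is a smooth $u$ with $\det u(0)\neq0$ such that $f=\K u$ vanishes to infinite order at the origin. Hence $f_n(x)=\chi(nx)f(x)$ tends to zero in $C^\infty(V)$. By the open mapping theorem there are $y_n\to0$ in $C^\infty(V)$ with $P^ty_n=f_n$. Set
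\beq
e=u-L^ty_n .
\eeq
By (\ref{factor}), $\K e=f-f_n$, which vanishes near the origin. For large $n$, $\det e(0)\neq0$. Thus {\it a smooth dreibein exists near every regular point}.

\section{\label{s5}Regularity of generic gauge potential}

Regularity at a point depends only on the 3-jet of $A$, that is, on its derivatives up to third order. The non-regular jets form a closed semialgebraic set $\Sigma$. We show that {\it $\Sigma$ has codimension at least four}.

The jets with ${\rm rank}\,B\leq1$ have codimension four, so assume ${\rm rank}\,B\geq2$. The direction of $\xi$ has two parameters. It is therefore enough to show that (\ref{reg}) has codimension at least six for fixed $\xi$. By a rotation we take $\xi=(0,0,1)$. The vectors $B^k$ and $T^k_j=D_jB^k$ can be prescribed freely at the point, subject only to the Bianchi identity $T^j_j=0$.

For fixed $B$, the matrix $Q$ is linear in $T$. A symmetric matrix $S$ annihilates the image of this map exactly when $z_k=S_{kl}B^l$ satisfies
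\[
z_k\times B^j=\delta^j_k\,\lambda
\]
for some vector $\lambda$. If $B$ has rank three, the equations with $j\neq k$ give $z_k=0$, so $S=0$. If $B$ has rank two, let $\nu_jB^j=0$ with $\nu\neq0$. Contracting with $\nu_j$ gives $\lambda=0$, so $z_k=0$ and $S_{kl}\propto\nu_k\nu_l$. The image then has codimension one, but $\det B=0$ is itself one condition. It follows that {\it any $d$ independent linear conditions on $Q$ define a set of codimension at least $d$ among these 2-jets}.

Suppose first that $B^3\neq0$. Third derivatives of $A$ enter $v_m=\d_mQ^{33}$ only through $(B^3\times B^j)\cdot\d_m\d_jB^3$. Add to $A_2$ a homogeneous cubic whose $x^1$-derivative is $\half nS_{jm}x^jx^m$, with $n$ a constant vector and $S$ symmetric. This leaves the 2-jet unchanged and adds $S_{mj}\,n\cdot(B^3\times B^j)$ to $v_m$. Some $B^3\times B^j$ is non-zero, so $v$ can be varied freely at fixed 2-jet. Now (\ref{reg}) can hold in two ways. Either $v=0$ and $Q\xi=0$, which is $3+3$ conditions. Or $v\neq0$, $v_3=0$ and $Q$ annihilates the two independent covectors $\xi$ and $v$, which is $1+5$ conditions.

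Suppose next that $B^3=0$, which is three conditions. Solve the Bianchi identity for $T^1_1$. Then $C^3=B^\alpha\times T^3_\alpha$ and $T^3_3$ are free and independent. We have $Q^{\alpha3}=\half C^3\cdot B^\alpha$ and $\xi\cdot v=C^3\cdot T^3_3$. So (\ref{reg}) requires $C^3$ to be orthogonal to $B^1$, $B^2$ and $T^3_3$. This is three more conditions, whether or not $C^3=0$.

Thus $\Sigma$ is a finite union of submanifolds of codimension greater than three. By Thom's jet transversality theorem \cite{gg}, the potentials whose 3-jets miss $\Sigma$ at all points of space are dense. Since $\Sigma$ is closed, missing it over a compact set is an open condition. This completes the proof of Result 1.

\section{\label{s6}On uniqueness and global existence}

The results of this section follow from an orthogonality relation between the zero modes of two different potentials. It is a finite form of the first-order constraint found in Ref.\ \cite{hjl}, and it needs no assumption on $B$ or $Q$.

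Let $\Omega$ be a bounded domain in ${\mathbb R}^3$ with smooth boundary, or the whole of $T^3$. Fix a smooth field $\bar e$. For $A\in L^2(\Omega)$, call $u$ {\it admissible} if it is locally bounded, its ordinary curl is locally in $L^2$, it solves (\ref{db}) in $\Omega$, and it equals $\bar e$ outside $\Omega$. A zero mode in $C^\infty(\bar\Omega)$ with the tangential boundary values of $\bar e$ is admissible when extended by $\bar e$. On $T^3$ every bounded zero mode is admissible. Define
\beq
I_a(u,u')=\int_\Omega d^3x\;\epsilon^{ijk}\,u_i\cdot(a_j\times u'_k),
\eeq
which is symmetric in $u$ and $u'$.

Let $u$ be admissible for $A$, and $u'$ for $A+a$. The difference $y=u'-u$ has compact support, and mollifying it shows that $\int u\cdot\curl y=\int y\cdot\curl u$. Hence $\int_\Omega u\cdot\curl u'=\int_\Omega u'\cdot\curl u$. By (\ref{db}) this reads $I_{A+a}(u,u')=I_A(u',u)$. Therefore
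\beq
I_a(u,u')=0. \label{orth}
\eeq

{\it Zero modes of rank at least two.} For a constant matrix $m$ of rank at least two, the vectors $n_j=\epsilon^{ijk}m_k\times m_i$ are not all zero, and $\epsilon^{ijk}m_i\cdot(n_j\times m_k)=|n|^2$. So for small $\delta$, which can be chosen locally uniformly in $m$,
\beq
\epsilon^{ijk}u_i\cdot(n_j\times u'_k)\geq\half|n|^2\qquad\mbox{if }\ |u-m|\leq\delta,\ |u'-m|\leq\delta . \label{pos}
\eeq
Take rational $m$ and $\delta$ satisfying (\ref{pos}), and a ball $U\subset\Omega$ with rational centre and radius. The fields with $|u-m|\leq\delta$ almost everywhere on $U$ will be said to form a {\it cell}. There are countably many cells. A field which is continuous and of rank at least two near some point belongs to one of them, with $U$ as close to that point as we wish.

Fix a cell and an integer $R$. Let $F$ be the set of $A\in L^2(\Omega)$ which have an admissible $u$ in this cell with $|u|\leq R$ on $\Omega$. {\it The set $F$ is closed.} Indeed, let $A^{(l)}\in F$ converge to $A$. A subsequence of the corresponding $u^{(l)}$ converges weak-$*$ in $L^\infty(\Omega)$ to some $u$ obeying the same bounds. The products $A^{(l)}\times u^{(l)}$ converge weakly in $L^2$ to $A\times u$, so $u$ is admissible for $A$.

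Put $a_j=\zeta n_j$, where $\zeta\geq0$ is a non-zero smooth function supported in $U$. By (\ref{pos}), $I_a(u,u')$ has a positive lower bound on the cell. If two elements of $F$ differ by $ta+b$, then (\ref{orth}) gives $tI_a=-I_b$, and so
\beq
|t|\leq{\rm const}\,\|b\|_{L^2}. \label{lip}
\eeq
Thus $F$ lies in the graph of a Lipschitz function over the hyperplane orthogonal to $a$. In particular, each line parallel to $a$ meets $F$ at most once. As $a$ is smooth and compactly supported, $F$ also defines a closed nowhere dense set of smooth potentials.

We now take the union over all cells and all $R$. {\it The potentials with an admissible zero mode which is continuous and of rank at least two near some point lie in countably many Lipschitz hypersurfaces. They form a meagre set among smooth potentials.}

{\it Zero modes of rank one.} Suppose that a smooth zero mode has rank one on an open set. Locally $u_i=\theta_in$, with $n$ a unit vector field and $\theta\neq0$. Since $D_jn$ is orthogonal to $n$, (\ref{db}) splits into $\curl\theta=0$ and $\epsilon^{ijk}\theta_kD_jn=0$. So locally $\theta_j=\d_j\psi$ and $D_jn=(\d_j\psi)\,z$, with $z$ orthogonal to $n$. Solving for the potential,
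\beq
A_j=\gamma_j\,n+n\times(z\,\d_j\psi-\d_jn).
\eeq
This involves only eight functions: three in $\gamma$, two in $n$, two in $z$, and $\psi$. The 24-jet of $A$ is a smooth function of their 25-jets, and
\[
8\binom{28}{3}=26208<26325=9\binom{27}{3}.
\]
The 24-jets so obtained therefore lie in a countable union of compact sets of measure zero. A generic potential has no such jet at any rational point. Hence {\it a generic smooth potential has no smooth zero mode of rank one on any open set}.

{\it Uniqueness.} Apply the conclusion for rank at least two to all balls of integer radius about the origin, with $\bar e=0$, and combine it with the conclusion for rank one. This excludes a single meagre set of potentials on ${\mathbb R}^3$. For any other potential, take two zero modes as in Result 2. Their difference, extended by zero, is admissible in a large ball and smooth in the given domain. It can have neither rank at least two at a point of the domain, nor rank one on an open subset. So it vanishes. This proves Result 2.

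{\it Global obstruction.} The same two conclusions, with $\Omega=T^3$, give the statements on the torus in Result 3.

Now let $A$ be supported in a closed ball $V\subset{\mathbb R}^3$, and let $e$ be a dreibein on a neighbourhood of $V$. On a thin spherical shell around $V$ we have $A=0$, so $e_i=\d_i\varphi$ there. Replace $e_i$ on the shell by $\d_i(\chi\varphi)$, where $\chi=1$ near the inner boundary and $\chi=0$ near the outer one, and extend by zero. The new field is admissible with $\bar e=0$ in a fixed larger ball, and it lies in a cell with $U\subset V$. The corresponding direction $a$ is supported in $V$. So (\ref{lip}) shows that these $A$ form a meagre set among smooth potentials supported in $V$. This completes the proof of Result 3.

{\it Finite-action potentials.} Fix a cell, with $U$ any rational ball in ${\mathbb R}^3$. Let $F'$ be the set of $A\in H^1({\mathbb R}^3)$ for which some field in the cell solves (\ref{db}) on $U$, with no boundary condition. The weak-$*$ argument shows again that $F'$ is closed.

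Suppose that $F'$ has an interior point $A$, which we may take to be smooth. Let $x_0$ be the centre of $U$, and let $\hat A$ be a smooth pure gauge with $\hat A(x_0)=A(x_0)$. With a cut-off $\chi$ equal to one near the origin, put
\[
A'=A+\chi\big((x-x_0)/\varepsilon\big)\,(\hat A-A).
\]
The added term and its gradient are bounded uniformly in $\varepsilon$, and their support has volume $O(\varepsilon^3)$. So for small $\varepsilon$, $A'$ is also interior to $F'$. It is a pure gauge on a ball $\Omega\subset U$.

Take $a_j=\zeta n_j$ supported in a smaller concentric ball. For small $t\neq0$, both $A'$ and $A'+ta$ have zero modes $u$, $u'$ in the cell. On the shell between the two balls the potentials are pure gauge, so each zero mode has the form $D_i\varphi$ with $\varphi$ Lipschitz. Cutting off $\varphi$ as before makes both admissible in $\Omega$ with $\bar e=0$, and does not change them on the support of $a$. Then (\ref{orth}) gives $I_a(u,u')=0$, contradicting (\ref{pos}). Hence each $F'$ is nowhere dense. A potential with a dreibein on some open set belongs to one of these countably many sets. This proves Result 4.

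\section{\label{s7}Monopole configurations and other examples}

We first show that uniqueness fails for an important class of potentials. Suppose that $Q\equiv0$ and $\det B\neq0$ on an open set. There $\rho=0$ implies $u_k=S_{kl}B^l$ with $S$ symmetric, and hence $\sigma=0$. So $\sigma=z\cdot\rho$ identically in $u$, for a smooth vector $z$. By (\ref{id1}) and (\ref{id2}), every $f=\K u$ then obeys
\[
B^j\cdot D_jD_if^i-z\cdot D_if^i-\half\epsilon_{ijk}(B^j\times B^k)\cdot f^i=0 .
\]
Transposing and using $D_jB^j=0$, we find that
\beq
y_i=D_i\big(B^j\d_j\lambda+\lambda z\big)-\half\lambda\,\epsilon_{ijk}B^j\times B^k \label{modes}
\eeq
is a zero mode for every scalar function $\lambda$. The operator in (\ref{modes}) has a non-zero principal symbol, so compactly supported $\lambda$ give an infinite-dimensional space of compactly supported zero modes. A small multiple of any of them can be added to a dreibein. For round three-spheres, zero modes depending on a scalar function were found in Ref.\ \cite{hjl}.

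Consider now the 't~Hooft-Polyakov configuration
\beq
A^a_i=\epsilon_{aij}x^j\,\frac{1-K(|x|)}{|x|^2},\qquad K(0)=1,\quad K(\infty)=0,
\eeq
for which Ref.\ \cite{ms} gives a conformally flat dreibein. Rotational symmetry makes $Q^{kl}$ a radial combination of $\delta^{kl}$ and $x^kx^l$, so $Q$ is even in $x$. But $A$ is odd, $B$ is even and $DB$ is odd, so $Q$ is also odd. Hence $Q\equiv0$. Moreover $\det B=(K^2-1)K'^2/|x|^4$ is non-zero on some shell. Thus {\it no boundary condition at infinity fixes the dreibein of these monopoles}.

Next, local existence can fail at a point where $Q=0$, even for a polynomial potential. With $t_a$ the standard colour basis, take
\beq
A_1=x^3\,t_2,\qquad A_2=\half(x^1)^2\,t_2,\qquad A_3=x^2\,t_1 .
\eeq
At the origin $B^1=t_1$, $B^2=t_2$, $B^3=0$, $C^1=C^2=0$ and $C^3=t_3$. There $\rho=0$ gives $t_3\cdot u_1=t_3\cdot u_2=0$, and $\sigma=0$ gives $t_3\cdot u_3=0$. So every continuous zero mode has $\det u(0)=0$.

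Finally, global existence can fail on an open set of potentials. On the torus of period $2\pi$, take $A_i=m\,t_i$ with $0<m<1$. Then
\[
B^i=m^2t_i,\qquad C^i=-2m^5t_i,\qquad Q^{kl}=-2m^7\delta^{kl}.
\]
The conditions $\rho=\sigma=0$ say that $u^a_i$ is symmetric and traceless, and (\ref{db}) reduces to $\curl u^a=mu^a$. Hence $-\nabla^2u=m^2u$, and so $u=0$.

The operator $P$ is uniformly elliptic for all nearby smooth potentials. If a sequence of potentials converging to $A$ had zero modes of unit $L^2$ norm, these would be bounded in $H^2$. A subsequence would converge to a non-zero zero mode of $A$, which is impossible. So {\it there is an open set of potentials which satisfy the hypotheses $\det B\neq0$ and $\beta_{123}\neq\beta_{213}$ of Ref.\ \cite{ms} at every point, and have no dreibein on the torus}.

\section{\label{s8}Discussion}

We have shown that the gauge-invariant matrix $Q$ governs the local problem for the dreibein. It supplies a fourth algebraic constraint and the principal part of a second-order equation. For a generic smooth potential, neither the surfaces $\det B=0$ nor the surfaces where this equation changes type prevent the existence of a local dreibein. On a bounded domain the dreibein, when it exists, is fixed by its tangential boundary values.

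The local dreibeins do not in general fit together. In a periodic box, the map from dreibeins to potentials reaches only a meagre set, contained in countably many hypersurfaces. So the undeformed torsion-free condition does not define a change of variables on the whole configuration space. This gives a non-perturbative reason for modifying it, for example as in Ref.\ \cite{hjl}. Our obstruction uses the linearity of (\ref{db}) and does not apply to that deformation.

Genericity here is in the sense of Baire category, and we make no claim about the Yang-Mills functional measure. We have not decided smooth local existence at non-regular points with $Q\neq0$. It would also be of interest to know whether a generic dreibein on the torus is determined by its potential up to a constant factor.

\begin{thebibliography}{99}
\bibitem{hj} P.~E.~Haagensen and K.~Johnson, Nucl.\ Phys.\ {\bf B439}, 597 (1995) [arXiv:hep-th/9408164].
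\bibitem{hjl} P.~E.~Haagensen, K.~Johnson and C.~S.~Lam, Nucl.\ Phys.\ {\bf B477}, 273 (1996) [arXiv:hep-th/9511226], Eqs.\ (2.13) and (3.2).
\bibitem{maj} P.~Majumdar and H.~S.~Sharatchandra, Phys.\ Rev.\ {\bf D63}, 067701 (2001) [arXiv:hep-th/9804091].
\bibitem{ms} I.~Mitra and H.~S.~Sharatchandra, {\it Dreibein as prepotential for three-dimensional Yang-Mills theory}, arXiv:1307.0989.
\bibitem{dt} D.~DeTurck and J.~Talvacchia, Ann.\ Inst.\ Fourier {\bf 37}, no.~4, 29 (1987).
\bibitem{bc} R.~L.~Bryant and J.~N.~Clelland, SIGMA {\bf 16}, 004 (2020) [arXiv:1908.01041].
\bibitem{bryant} R.~L.~Bryant, {\it Notes on exterior differential systems}, arXiv:1405.3116.
\bibitem{csl} E.~A.~Bergshoeff, O.~Hohm, W.~Merbis, A.~J.~Routh and P.~K.~Townsend, {\it Chern-Simons-like gravity theories}, arXiv:1402.1688.
\bibitem{hor} L.~H\"ormander, {\it The Analysis of Linear Partial Differential Operators III, IV} (Springer, Berlin, 1985), Secs.\ 18.1 and 26.1.
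\bibitem{mel} R.~B.~Melrose, in {\it Spectral and Scattering Theory}, edited by M.~Ikawa (Dekker, New York, 1994).
\bibitem{hv} N.~Haber and A.~Vasy, {\it Propagation of singularities around a Lagrangian submanifold of radial points}, arXiv:1110.1419.
\bibitem{mv} R.~Meise and D.~Vogt, {\it Introduction to Functional Analysis} (Clarendon Press, Oxford, 1997).
\bibitem{gg} M.~Golubitsky and V.~Guillemin, {\it Stable Mappings and Their Singularities} (Springer, New York, 1973), Ch.\ II.
\end{thebibliography}

\end{document}
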